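\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\mod}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\ord}{\mathrm{ord}}

\title[Ramanujan congruences and forms with zeros]{Non-existence of Ramanujan congruences in inverses of modular forms with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dewar proved that $f^{-1}$ has Ramanujan congruences modulo only finitely many primes when $f$ is a modular form on $\Gamma_1(4)$ without zeros in the upper half plane. We allow arbitrary zeros and arbitrary level. If $f$ has weight $\lambda$, then a congruence modulo a prime $\ell>6\lambda+3$ not dividing the level can occur only in half-integral weight and in the class $0\mod\ell$. The bound has optimal order, and finiteness follows unless the weight is half-integral and $f^{-1}$ has constant term zero at every cusp. For Dewar's forms we show that this exception never occurs, and that the number of primes is $O(\lambda/\log\lambda)$.
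\end{abstract}

\maketitle

\section{Introduction}
The partition function $p(n)$ satisfies Ramanujan's three congruences
\begin{align}
\begin{split}\label{ram}
p(5n+4) &\equiv 0 \mod 5\\
p(7n+5) &\equiv 0 \mod 7\\
p(11n+6) &\equiv 0 \mod {11}.
\end{split}
\end{align}
A series $\sum a(n)q^n$ has a {\it Ramanujan congruence} at $b$ modulo a prime $\ell$ if
\begin{equation*}
a(\ell n+b)\equiv 0\mod\ell
\end{equation*}
for all $n$. We then call $\ell$ a {\it Ramanujan prime} of the series. Work of Kiming and Olsson~\cite{KO} and of Ahlgren and Boylan~\cite{AB} shows that the list (\ref{ram}) is complete, and Sinick~\cite{Sin} bounds the Ramanujan primes of a class of eta quotients. Dewar (\cite{Dew} Theorem~1.4) proves that $f^{-1}$ has finitely many Ramanujan primes when $f$ is a modular form of weight $0<\lambda\in\frac12\Z$ on $\Gamma_1(4)$ which does not vanish on the upper half plane. He obtains the bound $\ell\le 2\lambda+3$ in integral weight, and an algorithm in half-integral weight. Finiteness was later proved by Choi for weakly holomorphic forms of every half-integral weight other than $1/2$ and $3/2$ (see the account in \cite{Wang} Section~1), and Wang~\cite{Wang} settles these two weights.

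The series in all of these results are holomorphic on the upper half plane. In~\cite{Dew2} Dewar treats quotients of Eisenstein series, whose poles lie at the two elliptic points. In this paper the zeros of $f$ are unrestricted.

\begin{thm}\label{mainthm}
Let $4\mid N$ and $0<\lambda\in\frac12\Z$, and let $f\in M_\lambda(\Gamma_1(N))\cap\Z[\![q]\!]$ have leading coefficient $1$.
\begin{enumerate}
\item Let $\ell\nmid N$ be a prime with $\ell>6\lambda+3$. If $f^{-1}$ has a Ramanujan congruence at $b\mod\ell$, then $\lambda\notin\Z$ and $b\equiv0\mod\ell$.
\item If $\lambda\in\Z$, or if $f^{-1}$ has a non-zero constant term at some cusp, then $f^{-1}$ has finitely many Ramanujan primes.
\item Suppose $f$ has a simple zero at a point $z_0$ of the upper half plane. For all but finitely many Ramanujan primes $\ell$ of $f^{-1}$, the number $j(z_0)$ is supersingular at every place above $\ell$.
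\end{enumerate}
\end{thm}

The bound in (1) is independent of the level and of the coefficients of $f$. Its order is optimal. Indeed, let $\theta=\sum_{n\in\Z}q^{n^2}$. The inverse of $\theta^{\ell-1}$ is congruent to $\theta(z)/\theta(\ell z)$, so it has a congruence at every quadratic non-residue, and here $\ell=2\lambda+1$.

Part (2) contains Dewar's theorem, because the constant terms of his series never all vanish. This fact also bounds the number of Ramanujan primes. Let $\eta$ be Dedekind's function, and set $E=\eta^8(z)/\eta^4(2z)$ and $F=\eta^8(4z)/\eta^4(2z)$. Up to scalars, the forms on $\Gamma_1(4)$ without zeros in the upper half plane are the products $E^\alpha F^\beta\theta^\gamma$ with $\alpha,\beta,\gamma\in\Z_{\geq0}$ (\cite{Dew} Section~7).

\begin{thm}\label{countthm}
Let $f=E^\alpha F^\beta\theta^\gamma$ have weight $\lambda\notin\Z$, and let $d=\min(\alpha,\beta)$. Let $c$ be the constant term of the inverse of $E^{\max(\alpha,\beta)}F^{d}\theta^\gamma$. Then
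\begin{equation*}
1\le |c|\le (13\lambda/d)^d\le e^\lambda,
\end{equation*}
where the third quantity is read as $1$ if $d=0$. Every Ramanujan prime $\ell\geq5$ of $f^{-1}$ divides $2\lambda(2\lambda+1)(2\lambda+3)c$. In particular, $f^{-1}$ has at most $(1+o(1))\lambda/\log\lambda$ Ramanujan primes as $\lambda\to\infty$.
\end{thm}

For example, $f=EF\theta$ has $\lambda=9/2$ and $c=6$. Thus $5$ is the only possible prime $\ell\geq5$, in agreement with \cite{Dew} Theorem~1.5. Theorem~\ref{countthm} also implies that, in level four, the forms not covered by Theorem~\ref{mainthm}~(2) lie in proper subvarieties (Remark~\ref{generic}).

Theorem~\ref{mainthm}~(1) is a special case of a result on all meromorphic forms of negative weight. The terminology is fixed in Sections~\ref{defs} and~\ref{congs}.

\begin{thm}\label{generalthm}
Let $f$ and $f_1$ be modular forms of level $N$ and weights $\lambda$ and $\lambda+k$, where $k<0$. Let $\ell\nmid N$ be a prime with $\ell>6\lambda+3$, and suppose that $f$ and $f_1$ have non-zero reductions at a place above $\ell$. If $\overline{f_1}/\overline f$ has a congruence at $b\mod\ell$, then $k\notin\Z$ and $b\equiv0\mod\ell$.
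\end{thm}

The following table summarizes what we prove about $f^{-1}$ when $f$ has arbitrary zeros and $\ell\geq5$ does not divide $N$.
\begin{table}[h]\centering
\begin{tabular}{|l|c|c|}\hline
 & $\lambda\in\Z$ & $\lambda\notin\Z$\\\hline
$b\not\equiv0$ & $\ell\le3\lambda+3$ & $\ell\le2\lambda+1$\\\hline
$b\equiv0$ & $\ell\le6\lambda+3$ & finitely many $\ell$ if some constant term is non-zero\\\hline
\end{tabular}
\end{table}

One would like finiteness for every $f$, and we fall short of this in one case. If $\lambda\notin\Z$, $b\equiv0$, and every constant term of $f^{-1}$ vanishes, we have only Theorem~\ref{mainthm}~(3).

The main work is in the case $\lambda\in\Z$ and $b\equiv0$. The Tate cycle shows that the derivative $g=\Theta^{\lambda+1}f^{-1}$ vanishes at each supersingular point where $f$ does not. However, each zero of $f$ in the upper half plane gives $g$ a pole of order greater than $\lambda$, so counting the zeros of $g$ yields only $\ell=O(\lambda^2)$. We count instead the zeros of a Hankel determinant of derivatives of $g$. The idea of applying the valence formula to these determinants is due to Wang (\cite{Wang} Section~2.2), who uses it for weakly holomorphic forms of weight $1/2$. Our new observation is that, in the presence of a congruence, a pole of order $e$ changes the Hankel matrix by a matrix of rank at most $e$.

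Section~\ref{defs} sets up forms modulo $\ell$ and the $\Theta$ operator. Section~\ref{tate} studies the Tate cycle at a single point, and Section~\ref{congs} deals with the classes $b\not\equiv0$. Section~\ref{hankel} treats the Hankel determinants. Section~\ref{proofgeneral} proves Theorem~\ref{generalthm}, and Section~\ref{proofs} proves the other two theorems.

\section{Reductions of modular forms and the $\Theta$ operator}\label{defs}
Let $4\mid N$ and $q=e^{2\pi iz}$. A {\it modular form of level $N$ and weight $\kappa\in\frac12\Z$} is a holomorphic function $f$ on the upper half plane such that $f/\theta^{2\kappa}$ is invariant under $\Gamma(N)$ and $f^2$ is holomorphic at the cusps. Throughout, $\ell\geq5$ is a prime not dividing $N$. Fix a place of $\overline\Q$ above $\ell$, with residue field $\F$. If the coefficients of $f$ are integral at this place, then $f$ has a reduction $\overline f\in\F(\!(q^{1/N})\!)$. We omit the bar on $\theta$, and we read half-integers modulo $\ell$ as elements of $\F_\ell$.

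We use the standard geometry of modular forms in characteristic $\ell$; see \cite{Katz1} and \cite{Katz2}. Let $X$ be the smooth connected modular curve of level $\Gamma(N)$ over $\F$, and let $Y$ be the complement of the cusps. Expansion at $\infty$ embeds its function field $K$ in $\F(\!(q^{1/N})\!)$. By a {\it form of weight $\kappa$} we mean a series
\begin{equation*}
v=\theta^{2\kappa}\phi,\qquad \phi\in K.
\end{equation*}
Its order at $P\in X$ is $\ord_Pv=\ord_P\phi+\kappa\,\ord_P\theta^2$. Since $\theta^2$ has no zeros on $Y$, this equals $\ord_P\phi$ for $P\in Y$. Reductions of modular forms have non-negative order everywhere. For $v\neq0$ the valence formula reads
\begin{equation}\label{valence}
\sum_{P\in X}\ord_Pv=\kappa\iota,\qquad \iota:=\tfrac1{12}[\operatorname{SL}_2(\Z):\pm\Gamma(N)].
\end{equation}

The Hasse invariant $\overline{E_{\ell-1}}$ has expansion $1$, and so
\begin{equation*}
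A:=\theta^{2-2\ell}\in K.
\end{equation*}
This function is regular on $Y$. Its zeros on $Y$ are the $(\ell-1)\iota$ supersingular points, and they are simple. By Eisenstein's criterion, $\theta$ has degree $2\ell-2$ over $K$. Hence a non-zero series determines its weight modulo $\ell-1$. Raising the weight assigned to a series by $\ell-1$ raises its order by one at each supersingular point, and leaves its other orders unchanged.

Let $\Theta=q\,\frac{d}{dq}$. The map $v\mapsto v\,dq/q$ takes forms of weight $2$ to differentials on $X$. It preserves orders on $Y$ and lowers them by one at the cusps. Therefore $\partial:=\theta^{-4}\Theta$ is a derivation of $K$ which, at any point of $Y$ with local parameter $t$, is a unit times $d/dt$. Put
\begin{equation*}
\xi:=\partial A/A,\qquad \rho:=\partial\xi+\xi^2.
\end{equation*}
Since $\Theta A/A=2\Theta\theta/\theta$, we have
\begin{equation}\label{thetaone}
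\Theta(\theta^{2\kappa}\phi)=\theta^{2\kappa+4}(\partial\phi+\kappa\xi\phi).
\end{equation}
In particular $(\Theta v/v)\,dq/q=d\phi/\phi+\kappa\,dA/A$ has at most simple poles, so that
\begin{equation}\label{cusp}
\ord_P\Theta v\geq\ord_Pv\quad\text{at every cusp }P.
\end{equation}
Equation (\ref{thetaone}) also gives $\Theta^2\theta^{-2}=-\theta^6\rho$. In characteristic zero, Bol's identity shows that $\Theta^2\theta^{-2}$ is a weakly holomorphic modular form of weight $3$. Thus $\rho$ is regular on $Y$, although $\xi$ has a simple pole at each supersingular point.

Write $(x)_n=x(x+1)\cdots(x+n-1)$. The next identity is classical (compare \cite{Zag} Section~5.2).

\begin{lem}\label{expand}
Given $v=\theta^{2\kappa}\phi$, define $\phi^{[0]}=\phi$ and
\begin{equation*}
\phi^{[j+1]}=\partial\phi^{[j]}+j(\kappa+j-1)\rho\,\phi^{[j-1]}.
\end{equation*}
Then for $n\geq0$,
\begin{equation}\label{thetan}
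\Theta^nv=\theta^{2\kappa+4n}\sum_{j=0}^n\binom nj(\kappa+j)_{n-j}\,\xi^{n-j}\phi^{[j]}.
\end{equation}
In particular, if $n\equiv1-\kappa\mod\ell$, then $\Theta^nv=\theta^{2\kappa+4n}\phi^{[n]}$.
\end{lem}
\begin{proof}
Apply $\partial+(\kappa+2n)\xi$ to the sum and substitute $\partial\xi=\rho-\xi^2$. The terms containing $\rho$ cancel. The coefficient of $\xi^{n+1-j}\phi^{[j]}$ is $1$ for $j=n+1$, and for $j\le n$ it is
\begin{equation*}
(\kappa+j)_{n-j}\left(\binom nj(\kappa+n+j)+\binom n{j-1}(\kappa+j-1)\right)=\binom{n+1}j(\kappa+j)_{n+1-j}.
\end{equation*}
Now (\ref{thetan}) follows from (\ref{thetaone}) by induction. Every term with $j<n$ has the factor $\kappa+n-1$, which gives the last claim.
\end{proof}

\begin{rem}\label{poles}
Let $P\in Y$. If $\phi$ is regular at $P$, then so is every $\phi^{[j]}$. If $\phi$ has a pole of order at most $e$, then $\phi^{[j]}$ has a pole of order at most $e+j$.
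\end{rem}

\section{The Tate cycle at a supersingular point}\label{tate}
Jochnowitz~\cite{Joc} analyzes the Tate cycle through the filtration. Since our forms have poles, we work at one point at a time. For a supersingular point $P$ and a non-zero form $v$ of weight $\kappa$, define
\begin{equation*}
\omega_P(v):=\kappa-(\ell-1)\,\ord_Pv.
\end{equation*}
This depends only on the series $v$, and not on the weight assigned to it.

\begin{lem}\label{rise}
If $\omega_P(v)\not\equiv0\mod\ell$, then $\Theta v\neq0$ and $\omega_P(\Theta v)=\omega_P(v)+\ell+1$.
\end{lem}
\begin{proof}
The differential $d\phi/\phi+\kappa\,dA/A$ has residue $\ord_Pv+\kappa\equiv\omega_P(v)$ at $P$. Hence the weight $2$ form $\Theta v/v$ has a simple pole there.
\end{proof}

\begin{lem}\label{drop}
Suppose $v\neq0$ has weight $\kappa$, is regular at the supersingular point $P$, and satisfies $\Theta^{\ell-1}v=v$. If $1\le n\le\ell-2$ and $n\equiv1-\kappa\mod\ell$, then $\Theta^nv$, as a form of weight $\kappa+2n$, vanishes at $P$.
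\end{lem}
\begin{proof}
By Lemma~\ref{expand} and Remark~\ref{poles}, the form $\Theta^nv$ is regular at $P$. If it does not vanish there, then $\omega_P(\Theta^nv)=\kappa+2n\equiv n+1\mod\ell$. We may then apply Lemma~\ref{rise} a total of $\ell-1-n$ times. This gives $\omega_P(\Theta^{\ell-1}v)>\kappa\geq\omega_P(v)$, a contradiction.
\end{proof}

\section{Congruences and the non-zero classes}\label{congs}

\begin{definition}
A series $\sum a(n)q^{n/N}\in\F(\!(q^{1/N})\!)$ has a congruence at $b\mod\ell$ if $a(n)=0$ whenever $n\equiv Nb\mod\ell$.
\end{definition}

For series in $q$ this is the notion used in the introduction. It is unaffected by multiplication by a non-zero $\ell$-th power. The following lemma is due to Kiming and Olsson~\cite{KO}; see also \cite{Dew} Section~4.

\begin{lem}\label{KOlem}
A form $v$ has a congruence at $0\mod\ell$ if and only if $\Theta^{\ell-1}v=v$. If it has a congruence at $b\not\equiv0\mod\ell$, then $\Theta^{(\ell+1)/2}v=\pm\Theta v$.
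\end{lem}
\begin{proof}
The first claim is Fermat's theorem. For $x\in\F_\ell$, the sum $\sum_{i=1}^{\ell-1}(x/b)^i$ vanishes unless $x=b$. A congruence at $b$ therefore gives $\sum_{i=1}^{\ell-1}b^{-i}\Theta^iv=0$. The $i$-th term lies in $\theta^{2\kappa+4i}K$, where $\kappa$ is the weight of $v$. Since $\theta$ has degree $2\ell-2$ over $K$, the terms $i=1$ and $i=(\ell+1)/2$ must cancel each other.
\end{proof}

From here through Section~\ref{proofgeneral}, $f$ and $f_1$ are modular forms of level $N$ and weights $\lambda$ and $\lambda+k<\lambda$, with non-zero reductions. We write
\begin{equation*}
h:=\overline{f_1}/\overline f=\theta^{2k}\phi,\qquad e_P:=\max(0,-\ord_Ph).
\end{equation*}
Then $-\lambda\le k<0$, and (\ref{valence}) gives
\begin{equation}\label{total}
\sum_{P\in X}e_P\le\lambda\iota.
\end{equation}
When $k\in\Z$ we set $m:=1-k$, so that $2\le m\le\lambda+1$. By Lemma~\ref{expand},
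\begin{equation}\label{gdef}
g:=\Theta^mh=\theta^{2(m+1)}\phi^{[m]}.
\end{equation}

\begin{prop}\label{nonzero}
Suppose $h$ has a congruence at $b\not\equiv0\mod\ell$. Then $\ell\le2\lambda+1$ if $k\notin\Z$, and $\ell\le3\lambda+3$ if $k\in\Z$.
\end{prop}
\begin{proof}
Assume that $\ell$ exceeds the stated bound. The product $ff_1$ has weight less than $\ell-1$, so by (\ref{valence}) its reduction is non-zero at some supersingular point $P$. At this point $\omega_P(h)=k$.

Let $k\notin\Z$. For $0\le j\le(\ell-1)/2$, the number $2k+2j$ is an odd integer of absolute value less than $\ell$. Lemma~\ref{rise} gives $\omega_P(\Theta^jh)=k+j(\ell+1)$ for $j\le(\ell+1)/2$. This contradicts Lemma~\ref{KOlem}.

Let $k\in\Z$. Lemma~\ref{rise} shows $\Theta h\neq0$, and hence $g\neq0$. By Lemma~\ref{KOlem}, $\Theta^{(\ell-1)/2}g=\pm g$. Give $g$ the weight $m+1$, and let $Q$ be any supersingular point at which $\overline f$ does not vanish. Then $\ord_Qg\geq0$ and $\omega_Q(g)\equiv m+1+\ord_Qg\mod\ell$. By Lemma~\ref{rise}, one of the positive integers
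\begin{equation*}
m+1+\ord_Qg+j,\qquad 0\le j\le\tfrac{\ell-3}2,
\end{equation*}
is divisible by $\ell$. Hence $\ord_Qg\geq\frac{\ell-1}2-\lambda$. There are at least $(\ell-1-\lambda)\iota$ such points $Q$. By Remark~\ref{poles} and (\ref{cusp}), the form $\overline f^{\,m+1}g$ has no poles. Its weight is $(m+1)(\lambda+1)$, and so
\begin{equation*}
\left(\tfrac{\ell-1}2-\lambda\right)(\ell-1-\lambda)\le(\lambda+2)(\lambda+1).
\end{equation*}
This fails for $\ell>3\lambda+3$.
\end{proof}

\section{Hankel determinants}\label{hankel}
Let $v\in\F(\!(q^{1/N})\!)$, and let $w$ and $R\geq1$ be integers with $\ell\nmid(w)_{2R-2}$. As in \cite{Wang} Lemma~2.6, consider
\begin{equation*}
W_R(v):=\det\left(\frac{\Theta^{i+j}v}{(w)_{i+j}}\right)_{0\le i,j<R}.
\end{equation*}

\begin{lem}\label{nonvanishing}
If $\Theta v\neq0$, then $W_R(v)\neq0$.
\end{lem}
\begin{proof}
Otherwise there is $1\le r<R$ with $W_r(v)\neq0$ and $W_{r+1}(v)=0$. The condition on $(w)_{2R-2}$ implies $r<\ell$. Define an $\F(\!(q^{1/N})\!)$-linear functional on polynomials of degree at most $2r$ by $L(T^n)=\Theta^nv/(w)_n$. The polynomials of degree at most $r$ with $L(T^jp)=0$ for $0\le j<r$ are the multiples of one monic polynomial $p=\sum p_iT^i$ of degree $r$. Moreover $L(T^rp)=W_{r+1}(v)/W_r(v)=0$.

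For a polynomial $u$, let $u^\Theta$ be the result of applying $\Theta$ to its coefficients. Since $\Theta L(T^n)=(w+n)L(T^{n+1})$, we have
\begin{equation*}
\Theta L(u)=L\left(u^\Theta+T^2u'+wTu\right)\qquad(\deg u<2r).
\end{equation*}
Take $u=T^jp$ with $j<r$, and use $L(T^{j+1}p)=0$. We find that $L(T^j\widetilde p)=0$, where
\begin{equation*}
\widetilde p:=p^\Theta+T^2p'-rTp
\end{equation*}
has degree at most $r$. Hence $\widetilde p=cp$ for some series $c$. That is,
\begin{equation*}
\Theta p_i+(i-1-r)p_{i-1}=cp_i\qquad(0\le i\le r),
\end{equation*}
with $p_{-1}=0$. Let $i$ be least with $p_i\neq0$. If $i<r$, these equations give $\Theta(p_{i+1}/p_i)=r-i\neq0$. This is impossible, because a series in the image of $\Theta$ has no constant term. Thus $p=T^r$, and $L(p)=0$ says that $\Theta^rv=0$. It follows that $\Theta v=0$.
\end{proof}

We now bound the poles of the determinant attached to the form $g$ in (\ref{gdef}).

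\begin{prop}\label{polebound}
Suppose $k\in\Z$ and $h$ has a congruence at $0\mod\ell$. Let $R\geq1$ satisfy $m+3R\le\ell$, and take $w=m+2-\ell$. Then $W_R(g)$ is a non-zero form of weight $Rw+2R(R-1)$, and for every $P\in X$,
\begin{equation*}
\ord_PW_R(g)\geq-(m+2R)e_P.
\end{equation*}
\end{prop}

\begin{proof}
The bound on $R$ ensures that $\ell\nmid(w)_{2R-2}$. Since $\Theta^{\ell-1}h=h\neq0$, we have $\Theta g\neq0$, and Lemma~\ref{nonvanishing} gives $W_R(g)\neq0$.

Assign to $g$ the weight $w$. Then $g=\theta^{2w}\psi$ with $\psi=\phi^{[m]}/A$. For $0\le n\le2R-2$ define elements of $K$ by
\begin{equation*}
\mu_n:=\frac{\Theta^ng}{(w)_n\theta^{2w+4n}},\qquad \nu_n:=\frac{\psi^{[n]}}{(w)_n},
\end{equation*}
where $\psi^{[n]}$ is formed in weight $w$. Equation (\ref{thetan}) says that $\mu_n=\sum_j\binom nj\xi^{n-j}\nu_j$. Equivalently, the $K$-linear functional with $L(T^n)=\mu_n$ satisfies $L((T-\xi)^n)=\nu_n$. The change of basis from $T^i$ to $(T-\xi)^i$ has determinant one, so
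\begin{equation}\label{munu}
W_R(g)=\theta^{2Rw+4R(R-1)}D,\qquad D:=\det(\mu_{i+j})=\det(\nu_{i+j}).
\end{equation}
This gives the weight. At a cusp, (\ref{cusp}) yields $\ord_PW_R(g)\geq-Re_P$, which suffices.

Let $P\in Y$ and $e=e_P$. If $e=0$, then $\phi^{[m]}$ is regular at $P$, and by Lemma~\ref{drop} it vanishes there when $P$ is supersingular. Thus $\psi$, the $\nu_n$, and $D$ are all regular at $P$.

Now let $e\geq1$. We claim that $D$ is a unit at $P$ times $\det(M'+M'')$, where
\begin{equation}\label{split}
M'\text{ is regular at }P,\qquad \operatorname{rank}M''\le e,\qquad \ord_PM''_{ij}\geq-(e+m+1+i+j).
\end{equation}
Granting this, expand $\det(M'+M'')$ as a signed sum of products of a minor of $M''$ with the complementary minor of $M'$. Only minors of $M''$ of size $s\le\min(e,R)$ contribute. A sum of $s$ distinct indices less than $R$ is at most $sR-s(s+1)/2$. Hence such a minor has a pole of order at most
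\begin{equation*}
s(e+m+1)+2sR-s(s+1)=s(m+2R)+s(e-s)\le e(m+2R),
\end{equation*}
as required.

It remains to prove the claim. By Remark~\ref{poles}, $\ord_P\nu_n\geq-(e+m+1+n)$. If $e\geq R$ we may therefore take $M'=0$ and $M''=(\nu_{i+j})$. Assume $e<R$.

{\it The supersingular case.} In weight $k+e(\ell-1)$, the form $h$ is regular at $P$. Lemma~\ref{drop} with $n=m+e$ shows that $\Theta^eg$ vanishes at $P$ in weight $m+1+e(\ell+1)$. Lowering the weight by $\ell-1$, we obtain
\begin{equation*}
\Theta^eg=\theta^{2w'}\psi_1,\qquad w':=w+e(\ell+1),
\end{equation*}
with $\psi_1$ regular at $P$. Apply (\ref{thetan}) to this form. Since $(w)_{e+n}=(w)_e(w')_n$ in $\F$, we get
\begin{equation*}
\mu_{e+n}=\frac1{A^e(w)_e}\sum_{j=0}^n\binom nj\xi^{n-j}\frac{\psi_1^{[j]}}{(w')_j}.
\end{equation*}
Therefore $A^eL(T^e(T-\xi)^n)$ is regular at $P$ for $0\le n\le2R-2-e$. Expand $T^e$ in powers of $T-\xi$, and note that $A\xi=\partial A$ is a unit at $P$. It follows that
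\begin{equation*}
z_n:=\sum_{i=0}^e\binom ei\xi^{-i}\nu_{n+i}\qquad(0\le n\le2R-2-e)
\end{equation*}
is regular at $P$. Put $\nu'_n=0$ for $n>2R-2-e$, and determine the remaining $\nu'_n$ in descending order from $\sum_i\binom ei\xi^{-i}\nu'_{n+i}=z_n$. As $\xi^{-1}$ is regular at $P$, so is every $\nu'_n$. The sequence $\nu_n-\nu'_n$ satisfies a linear recurrence of order $e$ whose coefficients do not depend on $n$. Its Hankel matrix $M''$ thus has rank at most $e$, and (\ref{split}) holds with $M'=(\nu'_{i+j})$.

{\it The ordinary case.} Here $A$ is a unit at $P$. Put $\delta=A^2\partial$ and $y=A^k\phi$. Since $\theta^2=A\theta^{2\ell}$, we have $\Theta=\theta^{4\ell}\delta$ and $h=\theta^{2k\ell}y$. Derivations kill $\ell$-th powers, and so
\begin{equation*}
\mu_n=A^{-(m+2+2n)}\,\frac{\delta^{m+n}y}{(m+2)_n},\qquad \delta^{\ell-1}y=A^{2\ell}y.
\end{equation*}
The second equation restates $\Theta^{\ell-1}h=h$. By the first, $D$ is a unit times the Hankel determinant of the sequence $\delta^{m+n}y/(m+2)_n$.

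Choose a local parameter $t$ at $P$ with $\delta t=1+O(t^{\ell-1})$. One obtains it from any local parameter $t_0$ by integrating the first $\ell-1$ terms of $dt_0/\delta t_0$. Then for $j\geq1$ and $s\geq0$,
\begin{equation}\label{deltas}
\delta^st^{-j}=(-1)^s(j)_s\,t^{-j-s}+O(t^{\ell-1-j-s}).
\end{equation}
Let $\sum_{j=1}^ec_jt^{-j}$ be the polar part of $y$. We have $(1)_{\ell-1}=-1$, and $(j)_{\ell-1}=0$ for $2\le j\le e$. Hence $\delta^{\ell-1}y=-c_1t^{-\ell}+O(t^{-e})$, which forces $c_1=0$.

Since $e+m+2R-2<\ell$, the error terms in (\ref{deltas}) are regular for $j\le e$ and $s\le m+2R-2$. Thus $\delta^{m+n}y/(m+2)_n$ differs by a function regular at $P$ from
\begin{equation*}
(-t)^{-m-n}\sum_{j=2}^ec_jt^{-j}\,\frac{(j)_{m+n}}{(m+2)_n}=(-t)^{-m-n}\sum_{j=2}^ec_jt^{-j}\,\frac{(m+1)!}{(j-1)!}\,(m+n+2)_{j-2}.
\end{equation*}
This is $(-t)^{-n}$ times a polynomial in $n$ of degree at most $e-2$. Its Hankel matrix $M''$ has rank at most $e-1$ and satisfies (\ref{split}).
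\end{proof}

\section{Proof of Theorem \ref{generalthm}}\label{proofgeneral}
Let $\ell>6\lambda+3$. Proposition~\ref{nonzero} excludes every $b\not\equiv0\mod\ell$. Suppose then that $k\in\Z$ and that $h$ has a congruence at $0\mod\ell$. Let $R\geq1$ satisfy $m+3R\le\ell$. Summing the inequality of Proposition~\ref{polebound} over $P$, and using (\ref{valence}) and (\ref{total}), gives
\begin{equation*}
R(m+2-\ell)+2R(R-1)\geq-(m+2R)\lambda.
\end{equation*}
Equivalently,
\begin{equation}\label{final}
\ell\le m+2R+2\lambda+\frac{m\lambda}R.
\end{equation}
Take $R=\lceil\lambda\rceil\le\lambda+\frac12$. This is allowed, since $m+3R\le4\lambda+\frac52<\ell$. The right side of (\ref{final}) is then at most $2m+2R+2\lambda\le6\lambda+3$, a contradiction.\qed

\begin{rem}
The choice $R=\lceil\lambda/\sqrt2\,\rceil$ improves the bound to $(3+2\sqrt2)\lambda+O(1)$. The coefficient of $\lambda$ cannot be lowered below $2$, even for the class $0$. Indeed, Jacobi's identity $\eta^3=\sum_{n\geq0}(-1)^n(2n+1)q^{(2n+1)^2/8}$ shows that the inverse of the level $24$ form $\eta^{\ell-3}$ has a congruence at $0\mod\ell$, and here $\ell=2\lambda+3$.
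\end{rem}

\section{Proofs of Theorems}\label{proofs}
For a modular form $f$ of weight $\lambda$ and $\sigma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\operatorname{SL}_2(\Z)$, write $f_\sigma=(cz+d)^{-\lambda}f(\sigma z)$, with either choice of square root. If $f$ is integral at our place and $\overline f\neq0$, then the same holds for $f_\sigma$, by the $q$-expansion principle applied to $f^2$.

\begin{lem}\label{transfer}
If $1/\overline f$ has a congruence at $0\mod\ell$, then so does $1/\overline{f_\sigma}$.
\end{lem}
\begin{proof}
The form $v=\overline f^{\,\ell-1}$ has integral weight and satisfies $\Theta^{\ell-1}v=v$. On forms of integral weight, $\Theta$ acts as $q\,\frac d{dq}$ on the expansion at every cusp, and the Hasse invariant has expansion $1$ at every cusp~\cite{Katz2}. Hence $\Theta^{\ell-1}$ also fixes $\overline{f_\sigma}^{\,\ell-1}$. Now divide by $\overline{f_\sigma}^{\,\ell}$.
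\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Part (1) is Theorem~\ref{generalthm} with $f_1=1$. It gives part (2) for $\lambda\in\Z$, and for the remaining assertions it allows us to consider only congruences at $0\mod\ell$.

Suppose $f_\sigma^{-1}$ has a non-zero constant term. For all but finitely many $\ell$, this algebraic number and the leading coefficient of $f_\sigma$ are units at the places above $\ell$. Then $1/\overline{f_\sigma}$ has a non-zero constant term, and Lemma~\ref{transfer} rules out a congruence at $0$. This proves (2).

For (3), put $\phi=f/\theta^{2\lambda}$. The zero $z_0$ defines an algebraic point of the modular curve, at which $\theta^{-4}\Theta\phi$ has a non-zero algebraic value. For all but finitely many $\ell$, this value is a unit and $j(z_0)$ is integral at every place above $\ell$. At such a place, $z_0$ reduces to a point $P\in Y$ where $h=1/\overline f$ has a simple pole. If $P$ is ordinary, then $\xi$ is regular at $P$. By (\ref{thetaone}), $\Theta^nh$ then has a pole of order $n+1$ for $n\le\ell-1$. Thus $\Theta^{\ell-1}h\neq h$, and there is no congruence at $0$.
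\end{proof}

\begin{proof}[Proof of Theorem \ref{countthm}]
We have $2\lambda=4\alpha+4\beta+\gamma$, so $\gamma$ is odd. Let $\ell\geq5$ be a Ramanujan prime of $f^{-1}$.

First suppose the congruence is at $b\not\equiv0$, and that $\ell\nmid2\lambda$. We use \cite{Dew} Proposition~6.2 and Corollary~6.3. They state that a form of integral weight on $\Gamma_1(4)$ which vanishes only at the cusps, is not killed by $\Theta$ modulo $\ell$, and has a congruence at some $b\not\equiv0$, has weight congruent to $\frac{\ell+1}2$ or $\frac{\ell+3}2$ modulo $\ell$. By Lemma~\ref{rise} this applies to $f^{\ell-1}$, whose weight is congruent to $-\lambda$. Hence $\ell\mid(2\lambda+1)(2\lambda+3)$.

Next suppose the congruence is at $0$. The Fricke involution fixes $\theta$ and exchanges $E$ and $16F$. So for $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the series $f_\sigma$ is a unit times $(E^\beta F^\alpha\theta^\gamma)(z/4)$. By Lemma~\ref{transfer}, $\ell$ divides the constant terms of the inverses of both $E^\alpha F^\beta\theta^\gamma$ and $E^\beta F^\alpha\theta^\gamma$. In particular $\ell\mid c$.

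To estimate $c$, we may assume $d=\beta\le\alpha$. Recall that $\theta=\eta^5(2z)/\eta^2(z)\eta^2(4z)$. As power series in $q$, we have $E(q)=\theta(-q)^4$ and $F(-q)=-F(q)$. Thus the substitution $q\mapsto-q$ exchanges the roles of $4\alpha$ and $\gamma$, and it does not affect constant terms. Put $s=\max(4\alpha,\gamma)$ and $t=\min(4\alpha,\gamma)$. For a suitable choice of signs,
\begin{equation*}
\pm f(\pm q)^{-1}=q^{-d}\prod_{n\geq1}(1-q^n)^{-r_n},\qquad
r_n=\begin{cases}2(s-t)&\text{if $n$ is odd},\\ s+3t-4d&\text{if }n\equiv2\mod4,\\ 2\lambda&\text{if }n\equiv0\mod4.\end{cases}
\end{equation*}
Since $s\geq4d$ and $s+t\le2\lambda$, we have $0\le r_n\le4\lambda$ for all $n$. Since $\gamma$ is odd, $r_1>0$. Every coefficient of the product is therefore a positive integer, and $|c|\geq1$.

If $d=0$, then $|c|=1$. Otherwise put $x=d/4\lambda$, which is at most $1/16$ because $d\le\lambda/4$. Then
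\begin{equation*}
|c|\le x^{-d}\prod_{n\geq1}(1-x^n)^{-4\lambda}\le x^{-d}\exp\left(\frac{4\lambda x}{(1-x)^2}\right)\le\left(\frac{4e^{256/225}\lambda}d\right)^d\le\left(\frac{13\lambda}d\right)^d.
\end{equation*}
The last expression increases with $d$ for $d\le\lambda/4$, so it is at most $52^{\lambda/4}<e^\lambda$.

The product of the Ramanujan primes $\ell\geq5$ is now at most $(2\lambda+3)^3e^\lambda$. A product of $n$ distinct primes is at least $n!$, and the last assertion follows.
\end{proof}

\begin{rem}\label{generic}
Fix $\lambda\notin\Z$, and consider the forms in $M_\lambda(\Gamma_1(4))$ with exact orders $\alpha$ at $0$ and $\beta$ at $\infty$. They make up a Zariski open subset of a vector space, on which the constant terms of $f^{-1}$ at $0$ and $\infty$ are regular functions. If this set is non-empty, then it contains $E^\alpha F^\beta\theta^{2\lambda-4\alpha-4\beta}$. By Theorem~\ref{countthm}, the two functions are not both identically zero. Hence the forms in this set to which Theorem~\ref{mainthm}~(2) does not apply lie in a proper subvariety.
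\end{rem}

\end{document}
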